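\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cn}{c_{\mathrm{nlp}}}

\begin{document}

\title[Spreading of two predators]{Spreading speeds for two predators and one prey: a short proof by minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ducrot, Giletti, Guo and Shimojo described the invasion of a prey population by two predators,
which are either mutants of one species or distinct competitors.
We give short proofs of all their spreading theorems.
Each lower bound comes from minimizing a weighted predator density over a tube around a path
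and applying the derivative tests at the minimum.
The weights are explicit, so that no persistence theory, elliptic eigenvalue problem
or earlier spreading theorem is needed.
The same argument gives nonlocal pulling under a weaker hypothesis, with an explicit speed.
\end{abstract}

\maketitle

\section{Introduction}

We consider two predators, of densities $u$ and $v$, entering the habitat of a prey of density $w$.
For $t>0$ and $x\in\R$, the densities obey
\begin{equation}\label{sys}
\begin{cases}
u_t=d_1u_{xx}+u\,g_1(u,v,w)+\mu(v-u),\\
v_t=d_2v_{xx}+v\,g_2(u,v,w)+\mu(u-v),\\
w_t=d_3w_{xx}+w\,g_3(u,v,w),
\end{cases}
\end{equation}
with the growth rates
\begin{gather*}
g_1=r_1(-1-u-kv+aw),\qquad g_2=r_2(-1-hu-v+aw),\\
g_3=r_3(1-bu-bv-w).
\end{gather*}
All $d_i$ and $r_i$ are positive. The constants $h,k$ measure competition, $a,b$ measure predation,
and $\mu$ is a mutation rate. As in \cite{DGGS}, we speak of \emph{two mutants} if $\mu>0$
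and of \emph{two competitors} if $\mu=0$. We always assume that
\begin{equation}\label{par}
a>1,\qquad 0<h,k<1,\qquad 0<b<\frac1{2(a-1)},\qquad \mu\ge0 .
\end{equation}
The initial data $u_0,v_0,w_0$ are uniformly continuous and satisfy
\begin{equation}\label{ic}
0\le u_0,v_0\le a-1,\qquad \beta\le w_0\le1,\qquad\text{where }\beta:=1-2b(a-1)>0 .
\end{equation}
Both $u_0$ and $v_0$ have compact support. If $\mu>0$ we require $u_0+v_0\not\equiv0$,
and if $\mu=0$ we require $u_0\not\equiv0$ and $v_0\not\equiv0$.

The spreading properties of \eqref{sys} were established by Ducrot, Giletti, Guo and Shimojo \cite{DGGS}.
Since the system has no comparison principle, they followed the approach of \cite{DGM}.
Principal eigenfunctions give a weak form of persistence in each moving frame,
and a dynamical argument on orbit closures makes it uniform.
For mutants they also use Girardin's results on generalized principal eigenvalues of cooperative
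systems \cite{G}. Nonlocal pulling requires a further, glued subsolution.

For one predator, a shorter route was found by Ducrot and Jin \cite{DJ} and developed in the recent
note of Jin \cite{J}, the work closest in spirit to ours.
They show that the prey is near its carrying capacity wherever the predator is scarce,
compare the predator with a scalar Fisher--KPP equation, and quote the spreading theorem for that equation.
For two mutants, such a reduction leads to a KPP \emph{system}, whose spreading is the subject of \cite{G}.
Two competitors raise another obstacle, since one of them can be scarce where the other is abundant.
See \cite{LL} for a Hamilton--Jacobi approach to a predator--prey system, and \cite{LWY} for a survey.

Our proof uses no auxiliary equation. Suppose that a predator is nearly extinct at a late time and a given place.
Join that point to the origin by a path, and minimize the weighted density over a tube around the path.
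At the minimum the predator is scarce, so its growth rate is known.
The first and second derivative tests then contradict that growth rate.
The weight is built from $\psi(y)=-\eps^{-1}\log\cos(\eps y)$, whose slope runs slowly through all real values.
This has two advantages. One weight serves all speeds at once, so the lower bounds are uniform from the start.
Also, for mutants, the eigenvalue theory is replaced by the eigenvector of a $2\times2$ matrix evaluated at that slope.
We quote only interior parabolic estimates and the classical maximum principles
for scalar equations and linear cooperative systems \cite{PW}.

Several ingredients are borrowed. Lemma~\ref{lem:limit} is used in \cite{DGM,DGGS} and underlies the estimate
of \cite{DJ,J}. Logarithmic variables, test functions corrected by a Perron eigenvector, and the action of a path
belong to the geometric optics approach to fronts \cite{F,ES,BES}. We use them without passing to a
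Hamilton--Jacobi equation. The Lyapunov function of Section~\ref{sec:entire} and the change of unknown of
Section~\ref{sec:equal} are those of \cite{DGGS}; see also \cite{DH,GS} for the former.
The formula for the nonlocally pulled speed is the one obtained by Girardin and Lam \cite{GL} for two competing species.

Section~\ref{sec:results} states the six main theorems of \cite{DGGS}, with the same numbering.
Sections~\ref{sec:prelim} and~\ref{sec:entire} contain the tools.
Section~\ref{sec:mutants} gives the upper bounds and the theorem on mutants, and depends only on Section~\ref{sec:prelim}.
Competitors are treated in Sections~\ref{sec:comp}--\ref{sec:fast}.

\section{Main results}\label{sec:results}

\subsection{Notation}

We also write $u_1=u$ and $u_2=v$. For $c\ge0$ let
\[
K_c=\{(t,x):\ t\ge0,\ |x|\le ct\},\qquad \Gamma_c=\{(t,x):\ t\ge0,\ |x|=ct\}.
\]
A function $f$ \emph{persists in} a set $S$ if
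\[
\liminf_{t\to+\infty}\ \inf\{f(t,x):\ (t,x)\in S\}>0 .
\]
It \emph{tends to $e$ in} $S$ if $\sup\{|f(t,x)-e|:\ (t,x)\in S\}\to0$ as $t\to+\infty$.

\subsubsection{Constant equilibria}
The predator-free state is $E_0=(0,0,1)$. There the predators grow at the rates
\[
\rho_i:=g_i(E_0)=r_i(a-1),\qquad i=1,2 .
\]
When $\mu=0$ there are also the equilibria $E_u=(\tilde p,0,\tilde q)$, $E_v=(0,\tilde p,\tilde q)$ and
$E_*=(u^*,v^*,w^*)$, where
\begin{gather*}
\tilde p=\frac{a-1}{1+ab},\qquad \tilde q=\frac{1+b}{1+ab},\qquad
w^*=\frac{1-hk+b(2-h-k)}{1-hk+ab(2-h-k)},\\
u^*=\frac{1-k}{1-hk}(aw^*-1)>0,\qquad v^*=\frac{1-h}{1-hk}(aw^*-1)>0 .
\end{gather*}

\subsubsection{Linear speeds}
Let $\mu>0$. For $\gamma\in\R$, put $m_i(\gamma)=d_i\gamma^2+\rho_i-\mu$ and define the smooth even function $\ell$ by
$2\mu\sinh\ell=m_2-m_1$. Then $(1,e^{\ell})$ is a positive eigenvector of
$\left(\begin{smallmatrix}m_1&\mu\\ \mu&m_2\end{smallmatrix}\right)$, so the principal eigenvalue of this matrix is
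\begin{equation}\label{Lambda}
\Lambda(\gamma)=m_1(\gamma)+\mu e^{\ell(\gamma)}=m_2(\gamma)+\mu e^{-\ell(\gamma)} .
\end{equation}
Adding the two expressions gives $2\Lambda(\gamma)\ge(d_1+d_2)\gamma^2+\rho_1+\rho_2$. Hence
\[
c_\mu^*:=\min_{\gamma>0}\frac{\Lambda(\gamma)}{\gamma}
\]
is well defined and positive.

When $\mu=0$ the relevant speeds are
\begin{align*}
c_u^*&=2\sqrt{d_1\rho_1},& c_u^{**}&=2\sqrt{d_1g_1(E_v)}=c_u^*\sqrt{\tfrac{1-k}{1+ab}},\\
c_v^*&=2\sqrt{d_2\rho_2},& c_v^{**}&=2\sqrt{d_2g_2(E_u)}=c_v^*\sqrt{\tfrac{1-h}{1+ab}} .
\end{align*}
We label the predators so that $c_v^*\le c_u^*$.

\subsection{The spreading theorems}

From now on, $(u,v,w)$ is the solution of \eqref{sys} under the assumptions of the introduction.
Two mutants share a single speed.

\begin{theorem}\label{th:mut}
Let $\mu>0$.
\begin{itemize}
\item[(i)] If $c>c_\mu^*$, then $(u,v,w)$ tends to $E_0$ in $\{|x|\ge ct\}$.
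\item[(ii)] If $0\le c<c_\mu^*$, then $u$, $v$ and $1-w$ persist in $K_c$.
\end{itemize}
\end{theorem}

For competitors we begin with upper bounds.

\begin{theorem}\label{th:upper}
Let $\mu=0$. In $\{|x|\ge ct\}$, the function $v$ tends to $0$ if $c>c_v^*$, and $(u,v,w)$ tends to $E_0$ if $c>c_u^*$.
\end{theorem}

The next two statements concern equal linear speeds.

\begin{theorem}\label{th:same}
Let $\mu=0$ and $c_v^*=c_u^*$, and let $c\ge0$.
\begin{itemize}
\item[(i)] If $c<c_v^*$, then $u+v$ persists in $K_c$.
\item[(ii)] If $c<c_u^{**}$, then $u$ persists in $K_c$. If $c<c_v^{**}$, then $v$ persists in $K_c$.
\item[(iii)] If $c<\min\{c_u^{**},c_v^{**}\}$, then $(u,v,w)$ tends to $E_*$ in $K_c$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:equal}
Let $\mu=0$, $d_1=d_2$, $r_1=r_2$ and $0\le c<c_u^*$, and set $\kappa=(1-k)/(1-h)$.
Then $1-w$ persists in $K_c$. So does $u$ if $u_0\ge\kappa v_0$, and so does $v$ if $u_0\le\kappa v_0$.
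\end{theorem}

When the linear speeds differ, the faster predator occupies an intermediate zone alone.

\begin{theorem}\label{th:fast}
Let $\mu=0$ and $c_v^*<c_u^*$.
\begin{itemize}
\item[(i)] If $0\le c<c_u^*$, then $u$ persists in $K_c$.
\item[(ii)] If $c_v^*<c_1<c_2<c_u^*$, then $(u,v,w)$ tends to $E_u$ in $\{c_1t\le|x|\le c_2t\}$.
\item[(iii)] If $0\le c<c_v^{**}$, then $(u,v,w)$ tends to $E_*$ in $K_c$.
\end{itemize}
\end{theorem}

The slower predator can nevertheless travel faster than $c_v^{**}$.

\begin{theorem}[Nonlocal pulling]\label{th:nlp}
Let $\mu=0$ and $c_v^*<c_u^*$, and suppose that
\begin{equation}\label{nlp}
s_*:=c_u^*-\sqrt{(c_v^*)^2-(c_v^{**})^2}<c_v^{**} .
\end{equation}
Then $\cn:=\dfrac{s_*^2+(c_v^{**})^2}{2s_*}>c_v^{**}$, and $v$ persists in $K_c$ whenever $0\le c<\cn$.
\end{theorem}

\begin{remark}
Theorem~2.6 of \cite{DGGS} gives persistence of $v$ in $K_c$ for some $c>c_v^{**}$, provided that $1-2ab-h>0$ and
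\[
c_v^{**}-\sqrt{(c_v^{**})^2-4d_2r_2\bigl(a\beta-1-h(a-1)\bigr)}>\frac{(c_u^*)^2-(c_v^*)^2}{2(c_u^*-c_v^{**})} .
\]
Dropping the square root and rearranging gives $(c_u^*-c_v^{**})^2<(c_v^*)^2-(c_v^{**})^2$, which is \eqref{nlp}.
So Theorem~\ref{th:nlp} contains that result. We do not claim that $\cn$ is the exact speed of $v$.
The assumption $\mu\le\frac12\min\{\rho_1,\rho_2\}$ of \cite{DGGS}, and the assumption $w_0\equiv1$ made there
in Theorem~\ref{th:equal}, are not needed here.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{A priori bounds}

On each face of the box $\cB=[0,a-1]^2\times[\beta,1]$, the reaction term of \eqref{sys} points weakly inward.
Indeed, on $\cB$ we have $g_i\le0$ if $u_i=a-1$, $g_3\le0$ if $w=1$, and $g_3\ge0$ if $w=\beta$,
and the mutation terms have the right signs.
Compose the reaction term with the projection onto $\cB$ and apply the scalar maximum principle to each equation.
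This shows that the solution is global and takes its values in $\cB$.
By the strong maximum principle, $u>0$ and $v>0$ for $t>0$.

\subsection{Limit solutions}

Let $(t_n,x_n)\in S$ with $t_n\to+\infty$. By parabolic estimates, a subsequence of
$(u,v,w)(t_n+\cdot,x_n+\cdot)$ converges locally uniformly to a solution $Z=(U_1,U_2,U_3)$ of \eqref{sys} on $\R^2$,
with values in $\cB$ and bounded derivatives. We call $Z$ a \emph{limit in $S$}.
If all limits in $S$ equal the same constant, then $(u,v,w)$ tends to that constant in $S$.
If $u_i$ persists in $K_{c'}$ and $c<c'$, then every limit in $K_c$ satisfies $\inf_{\R^2}U_i>0$,
and likewise for $u+v$.

\begin{lemma}\label{lem:limit}
Let $Z$ be a limit and let $i\in\{1,2\}$.
\begin{itemize}
\item[(i)] If $U_i$ vanishes at a point, then $U_i\equiv0$. If moreover $\mu>0$, then $U_1\equiv U_2\equiv0$.
\item[(ii)] If $U_1\equiv U_2\equiv0$, then $Z\equiv E_0$.
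\item[(iii)] If $U_3(0,0)=1$, then $U_1(0,0)=U_2(0,0)=0$. Hence $1-w$ persists wherever $u+v$ does.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $U_i(t_0,x_0)=0$, the strong maximum principle gives $U_i=0$ for $t\le t_0$.
When $\mu>0$, the equation of $U_i$ then forces the other predator to vanish for $t\le t_0$.
Uniqueness for the linear Cauchy problem extends these identities to $t>t_0$.

(ii) Let $z'=r_3z(1-z)$ and $z(0)=\beta$. By comparison from time $t-T$, we have $z(T)\le U_3(t,x)\le1$ for all $T>0$.
Let $T\to+\infty$.

(iii) At a maximum point of $U_3$ with value $1$, we have
$0\le\partial_tU_3-d_3\partial_{xx}U_3=-r_3b(U_1+U_2)$.
\end{proof}

\subsection{The derivative test and the weight}

Let $\{i,j\}=\{1,2\}$. The function $\phi=\log u_i$ solves
\[
\phi_t=d_i(\phi_{xx}+\phi_x^2)+g_i+\mu(u_j/u_i-1).
\]
Let $\tau>0$, $X\in\R$ and $\chi\in C^2$, and suppose that $\phi(\tau,X+\cdot)+\chi$ has a local minimum at $y$.
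Then $\phi_x=-\chi'(y)$ and $\phi_{xx}\ge-\chi''(y)$ at $(\tau,X+y)$. At that point, for every $s\in\R$,
\begin{equation}\label{test}
(\partial_t+s\partial_x)\log u_i\ \ge\ d_i(\chi')^2-s\chi'-d_i\chi''+g_i+\mu\Bigl(\frac{u_j}{u_i}-1\Bigr).
\end{equation}

For $\eps\in(0,1)$ define
\[
\psi(y)=-\frac1\eps\log\cos(\eps y),\qquad y\in J:=\Bigl(-\frac\pi{2\eps},\frac\pi{2\eps}\Bigr).
\]
Then $\psi\ge0=\psi(0)$, and $\psi\to+\infty$ at both ends of $J$. With $\gamma=\tan(\eps y)$,
\begin{equation}\label{psi}
\psi'=\gamma,\qquad \psi''=\eps(1+\gamma^2).
\end{equation}

\section{Entire solutions that stay positive}\label{sec:entire}

The following lemma is needed only for competitors.

\begin{lemma}\label{lem:liou}
Let $\mu=0$, and let $Z$ be a limit in which each of $U_1,U_2$ either vanishes identically or has a positive infimum.
Then $Z$ is the equilibrium $e\in\{E_0,E_u,E_v,E_*\}$ with the same vanishing components.
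\end{lemma}

\begin{proof}
Write $e=(e_1,e_2,e_3)$ and $z=Z-e$. Set $\Phi_i=U_i-e_i-e_i\log(U_i/e_i)$ if $e_i>0$, and $\Phi_i=0$ if $e_i=0$.
If $e_i>0$, then $g_i(e)=0$ and $\Phi_i$ is a convex function of $U_i$, which ranges in a compact subset of $(0,\infty)$.
If $e_i=0$, then $z_i\equiv0$. In both cases
\[
0\le\Phi_i\le Cz_i^2,\qquad (\partial_t-d_i\partial_{xx})\Phi_i\le z_i\bigl(g_i(Z)-g_i(e)\bigr).
\]
Take $\alpha=(1/r_1,\,1/r_2,\,a/(br_3))$ and $\Phi=\sum_i\alpha_i\Phi_i$.
The predation terms cancel, and since $h+k<2$ there is $\nu>0$ such that
\[
\sum_i\alpha_i(\partial_t-d_i\partial_{xx})\Phi_i\le-z_1^2-(h+k)z_1z_2-z_2^2-\frac ab z_3^2\le-2\nu\Phi .
\]
Let $\zeta(x)=1/\cosh(\lambda x)$ with $\lambda^2\max_id_i=\nu$, so that $d_i\zeta''\le\nu\zeta$.
Multiplying by $\zeta$ and integrating by parts shows that $N(t)=\int_\R\zeta\Phi\,dx$ satisfies $N'\le-\nu N$.
As $N$ is bounded on $\R$, we get $0\le N(t)\le e^{-\nu T}N(t-T)\to0$ as $T\to+\infty$. Hence $Z\equiv e$.
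\end{proof}

\section{Proofs of Theorems \ref{th:mut} and \ref{th:upper}}\label{sec:mutants}

\subsection{Upper bounds}

Since $g_i\le\rho_i$ on $\cB$, the pair $(u,v)$ is a subsolution of the linear cooperative system
obtained by replacing $g_i$ with $\rho_i$.
If $\mu>0$, choose $\gamma>0$ with $\Lambda(\gamma)=c_\mu^*\gamma$.
The functions $Ce^{\gamma(c_\mu^*t\pm x)}(1,e^{\ell(\gamma)})$ solve this system and dominate $(u_0,v_0)$ for large $C$.
Therefore $u+v\le C'e^{\gamma(c_\mu^*t-|x|)}$.
If $\mu=0$, the system decouples, and with $\gamma_i=\sqrt{\rho_i/d_i}$ we obtain in the same way
\[
u\le Ce^{\gamma_1(c_u^*t-|x|)},\qquad v\le Ce^{\gamma_2(c_v^*t-|x|)} .
\]
Wherever both predators tend to $0$, all limits equal $E_0$ by Lemma~\ref{lem:limit}.
This proves Theorem~\ref{th:mut}(i) and Theorem~\ref{th:upper}.

\subsection{Two mutants}

We first correct the weight $\psi$ by the eigenvector.

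\begin{lemma}\label{lem:weights}
Let $\mu>0$ and $0\le c<c_\mu^*$. There are $\delta>0$, $\eps\in(0,1)$ and $\psi_1,\psi_2\in C^2(J)$,
tending to $+\infty$ at both ends of $J$, such that for $\{i,j\}=\{1,2\}$
\begin{equation}\label{weights}
d_i(\psi_i')^2-c|\psi_i'|-d_i\psi_i''+\rho_i+\mu\bigl(e^{\psi_i-\psi_j}-1\bigr)\ge\delta\quad\text{on }J .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Lambda(\gamma)>c|\gamma|$ for all $\gamma\in\R$.
Choose $L$ such that $m_1(\gamma)$ and $m_2(\gamma)$ exceed $c|\gamma|$ for $|\gamma|\ge L$,
and choose $\ell_0\in C_c^\infty(\R)$ equal to $\ell$ on $[-L,L]$. By \eqref{Lambda}, the functions
\[
P_1=m_1+\mu e^{\ell_0}-c|\gamma|,\qquad P_2=m_2+\mu e^{-\ell_0}-c|\gamma|
\]
are positive on $\R$. They grow quadratically, so $P_i(\gamma)\ge2\delta(1+\gamma^2)$ for some $\delta>0$.
With $\gamma=\tan(\eps y)$, set
\[
\psi_1=\psi,\qquad\psi_2=\psi-\ell_0(\gamma).
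\]
As $\ell_0$ has compact support, the first two derivatives of $\ell_0(\gamma)$ with respect to $y$
are $O(\eps)$, uniformly on $J$. By \eqref{psi}, $\psi_i'=\gamma+O(\eps)$ and $\psi_i''=O(\eps)(1+\gamma^2)$.
The left side of \eqref{weights} is thus $P_i(\gamma)+O(\eps)(1+\gamma^2)$, which is at least $\delta$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mut}(ii)]
By Lemma~\ref{lem:limit}(iii), it suffices to show that $\min\{u,v\}$ persists in $K_c$.
If it does not, there are $t_n\to+\infty$ and $|s_n|\le c$ such that $\min\{u,v\}(t_n,s_nt_n)\to0$.
Take $\psi_1,\psi_2$ from Lemma~\ref{lem:weights} and minimize
\[
\log u_i(t,s_nt+y)+\psi_i(y)\qquad\text{over}\quad i\in\{1,2\},\quad 1\le t\le t_n,\quad y\in J .
\]
Since $u_i>0$ and $\psi_i$ blows up at the ends of $J$, the minimum is attained, say at $(i,\tau_n,y_n)$.
After extraction, $i$ does not depend on $n$. Put $Q_n=(\tau_n,s_n\tau_n+y_n)$.

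Testing with $t=t_n$ and $y=0$ shows that the minimum tends to $-\infty$.
As $\psi_i$ is bounded below, $u_i(Q_n)\to0$.
Hence $\tau_n\to+\infty$, because $u_i$ is bounded away from $0$ on compact subsets of $\{t\ge1\}$.
By Lemma~\ref{lem:limit}, the solution at $Q_n$ converges to $E_0$, so $g_i$ at $Q_n$ converges to $\rho_i$.

We now use minimality in each of the three variables, for $n$ so large that $\tau_n>1$.
Decreasing $t$ gives $(\partial_t+s_n\partial_x)\log u_i\le0$ at $Q_n$.
Changing $i$ to $j$ gives $(u_j/u_i)(Q_n)\ge e^{(\psi_i-\psi_j)(y_n)}$.
Varying $y$ gives \eqref{test} with $\chi=\psi_i$ and $s=s_n$. Together with \eqref{weights}, these yield
\[
0\ge\delta+g_i-\rho_i\quad\text{at }Q_n .
\]
The right side converges to $\delta>0$, a contradiction.
\end{proof}

\section{Lower bounds for two competitors}\label{sec:comp}

From here on $\mu=0$. Let $I$ be a nonempty subset of $\{1,2\}$ and let $f=\sum_{i\in I}u_i$.
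A limit is said to be \emph{without $f$} if $U_i\equiv0$ for all $i\in I$.

The next lemma says that if $f$ is small at the end of a path, then somewhere on the path $f$ is absent
and its growth rate is too low for the speed of the path.
The functions $A_n$ are zero in every application except nonlocal pulling.
Derivatives of piecewise affine functions are taken from the left.

\begin{lemma}\label{lem:path}
Let $t_n\to+\infty$ and $\delta>0$. Let $X_n,A_n$ be continuous piecewise affine functions on $[0,t_n]$ such that
\[
X_n(0)=0,\qquad \sup_n\|X_n'\|_\infty<\infty,\qquad A_n\le0=A_n(t_n).
\]
Suppose that $f(t_n,X_n(t_n))\to0$. Then, along a subsequence, there are $i\in I$ and times $\tau_n\le t_n$,
$\tau_n\to+\infty$, such that the points $(\tau_n,X_n(\tau_n))$ generate a limit $Z$ without $f$, and
\begin{equation}\label{path}
\inf_{\R^2}g_i(Z)<\frac{X_n'(\tau_n)^2}{4d_i}+A_n'(\tau_n)+\delta\qquad\text{for all }n .
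\end{equation}
\end{lemma}

\begin{proof}
By \eqref{psi} and completion of the square, we can fix $\eps$ so small that,
for $i=1,2$ and every slope $s$ of the paths,
\begin{equation}\label{square}
d_i(\psi')^2-s\psi'-d_i\psi''\ge-\frac{s^2}{4d_i(1-\eps)}-d_i\eps\ge-\frac{s^2}{4d_i}-\frac\delta2 .
\end{equation}
Giving each predator its own space variable, minimize
\[
\sum_{i\in I}u_i\bigl(t,X_n(t)+y_i\bigr)\,e^{\psi(y_i)-A_n(t)}\qquad\text{over}\quad1\le t\le t_n,\quad(y_i)\in J^I .
\]
Let the minimum be attained at $\tau_n$ and $(y_{i,n})$, and put $Q_{i,n}=(\tau_n,X_n(\tau_n)+y_{i,n})$.
The minimum is at most $f(t_n,X_n(t_n))$, and $\psi-A_n\ge0$. So $u_i(Q_{i,n})\to0$ for every $i\in I$,
and as before $\tau_n\to+\infty$.
After extraction, the bounded sequences $y_{i,n}$ converge and the points $(\tau_n,X_n(\tau_n))$ generate a limit $Z$.
By Lemma~\ref{lem:limit}(i), this limit is without $f$.

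The left $t$-derivative of the sum is nonpositive at the minimum.
The same is then true of one of its terms, whose index $i$ we may take independent of $n$.
Each term is minimal in its own variable $y_i$, so \eqref{test} and \eqref{square} give, at $Q_{i,n}$,
\[
A_n'(\tau_n)\ge\bigl(\partial_t+X_n'(\tau_n)\partial_x\bigr)\log u_i\ge g_i-\frac{X_n'(\tau_n)^2}{4d_i}-\frac\delta2 .
\]
Since $g_i$ at $Q_{i,n}$ converges to a value of $g_i(Z)$, \eqref{path} holds for large $n$.
\end{proof}

\begin{corollary}\label{cor:cone}
Let $c>0$ and let $e$ be an equilibrium.
\begin{itemize}
\item[(i)] Suppose that every limit in $\Gamma_c$ without $f$ equals $e$, and that $4d_ig_i(e)>c^2$ for all $i\in I$.
Then $f$ persists in $\Gamma_c$.
\item[(ii)] Suppose that every limit in $K_c$ without $f$ equals $e$, and that $g_i(e)>0$ for all $i\in I$.
If $f$ persists in $\Gamma_c$, then it persists in $K_c$.
\end{itemize}
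\end{corollary}

\begin{proof}
Otherwise $f(t_n,x_n)\to0$ for some points of the set in question, with $t_n\to+\infty$.
Apply Lemma~\ref{lem:path} with $A_n=0$, a small $\delta$, and
\[
X_n(t)=\operatorname{sgn}(x_n)\min\{ct,|x_n|\}.
\]
This path follows $\Gamma_c$ until it reaches $x_n$, and then stops.
In (i) it stays in $\Gamma_c$, so \eqref{path} reads $g_i(e)<c^2/(4d_i)+\delta$.
In (ii), $f(\tau_n,X_n(\tau_n))\to0$, so these points lie off $\Gamma_c$ for large $n$.
Then $X_n'(\tau_n)=0$ and \eqref{path} reads $g_i(e)<\delta$.
Both inequalities are false for small $\delta$.
\end{proof}

We apply the corollary first to the total density of predators, and then to each predator.

\begin{proposition}\label{prop:sum}
Let $0<c<c_u^*$.
\begin{itemize}
\item[(i)] If $c>c_v^*$, then $u$ persists in $\Gamma_c$.
\item[(ii)] The sum $u+v$ persists in $K_c$.
\item[(iii)] Every limit in $K_c$ without $v$ equals $E_u$, and every limit in $K_c$ without $u$ equals $E_v$.
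\end{itemize}
\end{proposition}

\begin{proof}
(i) By Theorem~\ref{th:upper} and Lemma~\ref{lem:limit}, a limit in $\Gamma_c$ without $u$ equals $E_0$.
Apply Corollary~\ref{cor:cone}(i) with $f=u$.

(ii) A limit without $u+v$ always equals $E_0$, and $g_i(E_0)>0$ for $i=1,2$.
By Corollary~\ref{cor:cone}(ii), it is enough to prove persistence in $\Gamma_c$.
If $c_v^*=c_u^*$, this is Corollary~\ref{cor:cone}(i) with $f=u+v$.
If $c_v^*<c_u^*$, we may increase $c$ so that $c>c_v^*$, and then use (i).

(iii) By (ii) with a slightly larger speed, every limit in $K_c$ satisfies $\inf(U_1+U_2)>0$.
Apply Lemma~\ref{lem:liou}.
\end{proof}

\begin{proposition}\label{prop:each}
The function $u$ persists in $K_c$ for $0<c<c_u^{**}$, and $v$ persists in $K_c$ for $0<c<c_v^{**}$.
\end{proposition}

\begin{proof}
Both $c_u^{**}$ and $c_v^{**}$ are less than $c_u^*$.
By Proposition~\ref{prop:sum}(iii) and the definition of these speeds, both parts of Corollary~\ref{cor:cone} apply
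with $(f,e)=(u,E_v)$ and with $(f,e)=(v,E_u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:same}]
Parts (i) and (ii) are Propositions~\ref{prop:sum}(ii) and~\ref{prop:each}.
In (iii), both predators have a positive infimum in every limit in $K_c$.
By Lemma~\ref{lem:liou}, every such limit equals $E_*$.
\end{proof}

\section{Equal coefficients: proof of Theorem \ref{th:equal}}\label{sec:equal}

Because $\kappa h-k=\kappa-1$, the difference $D=u-\kappa v$ solves the linear equation
\[
D_t=d_1D_{xx}+r_1(aw-1-u-v)D .
\]
By the maximum principle, $u_0\ge\kappa v_0$ implies $u+v\le(1+1/\kappa)u$,
and $u_0\le\kappa v_0$ implies $u+v\le(1+\kappa)v$.
The theorem now follows from Proposition~\ref{prop:sum}(ii) and Lemma~\ref{lem:limit}(iii).\qed

\section{Two competitors with $c_v^*<c_u^*$}\label{sec:fast}

\subsection{The faster predator}

\begin{proof}[Proof of Theorem~\ref{th:fast}]
(i) We may assume that $c>c_v^*$. By parts (i) and (iii) of Proposition~\ref{prop:sum},
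Corollary~\ref{cor:cone}(ii) applies with $(f,e)=(u,E_v)$.

(ii) By Theorem~\ref{th:upper} and Lemma~\ref{lem:limit}(i), every limit in this zone is without $v$.
It equals $E_u$ by Proposition~\ref{prop:sum}(iii).

(iii) By (i), Proposition~\ref{prop:each} and Lemma~\ref{lem:liou}, every limit in $K_c$ equals $E_*$.
\end{proof}

\subsection{Nonlocal pulling}

The path now runs just ahead of the front of $u$, and then drops behind it at speed $s_*$.
The loss incurred on the first stretch is recorded by $A_n$ and recovered on the second.

\begin{proof}[Proof of Theorem~\ref{th:nlp}]
Since $0<s_*<c_v^{**}$, we have $\cn>c_v^{**}$. The definitions of $s_*$ and $\cn$ give
\begin{equation}\label{ids}
(c_v^{**})^2-s_*^2=2s_*(\cn-s_*),\qquad(c_u^*)^2-(c_v^*)^2=2s_*(c_u^*-\cn).
\end{equation}
Thus $s_*<\cn<c_u^*$. We may assume that $s_*<c<\cn$, and we write $c=\theta c_u^*+(1-\theta)s_*$ with $0<\theta<1$.

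For small $\eta>0$, let $X$ be the continuous function on $[0,1]$ with $X(0)=0$,
slope $c_u^*+\eta$ on $(0,\theta]$, and slope $s_*$ on $(\theta,1]$. It ends at
\[
c':=X(1)=c+\theta\eta<c_u^*-\eta .
\]
Define $\theta'\in(\theta,1)$ by $X(\theta')=(c_u^*-\eta)\theta'$. Then $\theta'\to\theta$ as $\eta\to0$.
Fix $M>0$ with $g_2\ge-M$ on $\cB$, and let
\[
G=\begin{cases}
g_2(E_0)&\text{on }(0,\theta],\\
-M&\text{on }(\theta,\theta'],\\
g_2(E_u)&\text{on }(\theta',1],
\end{cases}
\qquad\quad\delta=\int_0^1\Bigl(G-\frac{(X')^2}{4d_2}\Bigr).
\]
As $\eta\to0$, by \eqref{ids},
\[
4d_2\delta\to\theta\bigl((c_v^*)^2-(c_u^*)^2\bigr)+(1-\theta)\bigl((c_v^{**})^2-s_*^2\bigr)=2s_*(\cn-c)>0 .
\]
Fix $\eta$ such that $\delta>0$, and put
\[
A(\sigma)=\int_0^\sigma\Bigl(G-\frac{(X')^2}{4d_2}-\delta\Bigr).
\]
This function decreases on $[0,\theta']$, is affine on $[\theta',1]$, and vanishes at $0$ and $1$. Hence $A\le0$.

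Suppose that $v$ does not persist in $\Gamma_{c'}$. After a reflection in $x$, we have $v(t_n,c't_n)\to0$
for some $t_n\to+\infty$. Apply Lemma~\ref{lem:path} with $f=v$, the above $\delta$, and
\[
X_n(t)=t_nX(t/t_n),\qquad A_n(t)=t_nA(t/t_n).
\]
We obtain a limit $Z$ without $v$ such that $\inf g_2(Z)<G(\tau_n/t_n)$.
After extraction, $\tau_n/t_n$ stays in one of the three intervals defining $G$.
In the first, $Z$ is a limit in $\Gamma_{c_u^*+\eta}$, so $Z=E_0$ by Theorem~\ref{th:upper}.
In the second, we use $g_2(Z)\ge-M$.
In the third, $Z$ is a limit in $K_{c_u^*-\eta}$, so $Z=E_u$ by Proposition~\ref{prop:sum}(iii).
In each case $\inf g_2(Z)\ge G(\tau_n/t_n)$, a contradiction.

So $v$ persists in $\Gamma_{c'}$. By Proposition~\ref{prop:sum}(iii) and Corollary~\ref{cor:cone}(ii) with $e=E_u$,
it persists in $K_{c'}$, which contains $K_c$.
\end{proof}

\end{document}
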